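# APPROXIMATE PATTERN MATCHING FOR GIBBS RANDOM FIELDS: ALL PATTERNS, UNIT PARAMETER AND WEAK MIXING

Claude

*Autonomous unpublished manuscript*

We prove an exponential law for the first approximate occurrence of an arbitrary pattern in a Gibbs random field on $\mathbb Z^d$, $d\ge2$, at every distortion for which a match is exponentially unlikely. The parameter of this law tends to one, uniformly in the pattern. Power-law mixing suffices, so the result covers the Ising model at every temperature, including the critical one. We deduce limit theorems for waiting-times and for the best match in a large window.

## 1. Introduction

Fix a pattern $A$ on a cube of size $n$, and search a random configuration for a copy of $A$ with a fraction at most $\varepsilon$ of mismatches. The volume $\mathbf T$ that must be inspected is the approximate hitting-time. It arises in lossy data compression [10] and in sequence comparison [4]. If $p$ is the probability of a match at one given position, one expects $p\mathbf T$ to be nearly exponential.

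Chazottes, Redig and Verbitskiy [9, Theorem 2.6] proved that $\Lambda_np\mathbf T$ is close to a standard exponential variable, where $\Lambda_n$ is an unidentified number between two positive constants. They require the field to be nonuniformly exponentially $\varphi$-mixing, which is a high-temperature type of condition. They also require $\varepsilon$ to be small enough and the pattern to be "good", meaning that two matches at nearby positions are impossible. They remove the last assumption for fair Bernoulli fields and describe it as unavoidable for dependent ones.

For exact matching, exponential laws were obtained by Wyner [16] under $\psi$-mixing, by Abadi, Chazottes, Redig and Verbitskiy [1] under nonuniform exponential $\varphi$-mixing, and by Chazottes and Redig [8] for the Ising model at sufficiently low temperature. Scans of independent data are treated, for instance, in [4, 7].

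Our main result (Theorem 2.5) improves the theorem of [9] in four ways.

- It holds for all patterns, so goodness is not needed for dependent fields either.
- It holds whenever $p$ is exponentially small in the volume. For typical patterns, this is the whole range where the rate distortion function is positive.
- The parameter is explicit and equals $1-O(e^{-cn^{d-1}})$. The order $n^{d-1}$ is optimal.
- For finite-range interactions, mixing at any power-law rate suffices. This includes the plus state of the Ising model at every temperature and in every dimension $d\ge2$. At the critical point we know of no earlier result, even for $\varepsilon=0$.

The key step is Theorem 2.4, which says that approximate matches do not cluster, under *any* stationary Gibbs measure. Given a match at one position, the spins are biased toward the pattern placed there. A match at a second position produces no such bias on the sites where the two copies differ. The difficulty is to prove this although the biased field may be at a phase transition, where the usual sharp large deviation asymptotics are unavailable. We replace them by a ratio estimate (Proposition 2.3).

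Several of our tools are borrowed. Conditioning outside a sparse set is familiar from local limit theorems for Gibbs fields [11]. Ratio estimates by local modification appear, for cluster sizes, in [14], and (4.7) is a version of the Margulis–Russo pivotality argument. The Poisson approximation uses declumping [3] and the Stein–Chen method with conditional intensities [5, 6].

*Outline of the paper.* Section 2 contains the definitions and the main statements. Section 3 gives applications to waiting-times and best matches. The proofs are in Section 4.

## 2. Set-up and main results

Let $\mathcal A$ be a finite alphabet with at least two letters, and let $\Omega=\mathcal A^{\mathbb Z^d}$, $d\ge2$. We write $|x|$ for the supremum norm and $\mathcal F_V$ for the $\sigma$-algebra of the spins in $V$. Put
$$C_n=[0,n]^d\cap\mathbb Z^d,\qquad N=|C_n|,\qquad B_R=\{x\in\mathbb Z^d:|x|\le R\}.$$

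Throughout, $\mathbb P$ is a stationary Gibbs measure for a translation-invariant interaction $\Phi$ with $\|\Phi\|=\sum_{\Gamma\ni0}\|\Phi_\Gamma\|_\infty<\infty$. Thus, for finite $V$, the conditional law of $\sigma_V$ given $\xi$ outside $V$ is
$$\mathbb P_V^\xi(\sigma_V)\propto\exp\Big(-\sum_{\Gamma\cap V\ne\varnothing}\Phi_\Gamma(\sigma_V\xi_{V^c})\Big).$$
Set
$$\delta=|\mathcal A|^{-1}e^{-2\|\Phi\|},\qquad \tau(L)=\sum_{\Gamma\ni0,\ \operatorname{diam}\Gamma\ge L}\|\Phi_\Gamma\|_\infty .$$
Then $\tau(L)\to0$, and the conditional probability of any letter at a site, given the other spins, lies in $[\delta,1-\delta]$ (finite energy).

An $n$-pattern is a map $A:C_n\to\mathcal A$, $n\ge1$. For $\varepsilon\in[0,1]$, define
$$S_x(\sigma)=|\{y\in C_n:\sigma_{x+y}\ne A(y)\}|,\qquad E_x=\{S_x\le\varepsilon N\}.$$
We abbreviate $S=S_0$, $E=E_0=[A]^\varepsilon$ and $p=\mathbb P(E)$. The approximate hitting-time and the number of matches in a finite set $V$ are
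$$\mathbf T=\mathbf T_{[A]^\varepsilon}=\min\{|C_k|:E_x\text{ occurs for some }x\text{ with }C_n+x\subseteq C_k\},\qquad X_V=\sum_{x\in V}1_{E_x}.$$

**Definition 2.1.** Let $\kappa>0$. The pair $(A,\varepsilon)$ is *$\kappa$-rare* if $p\le e^{-\kappa N}$.

There are $\varepsilon_c,\kappa>0$ such that every pair with $\varepsilon<\varepsilon_c$ is $\kappa$-rare [9, Lemma 2.3]. Moreover, if $\mathbb P$ is ergodic and $\mathbb Q$ is stationary and ergodic, then
$$-N^{-1}\log\mathbb P([\omega_{C_n}]^\varepsilon)\to\mathcal R(\varepsilon)\qquad\mathbb Q\text{-a.s.},\tag{2.1}$$
where $\mathcal R$ is the rate distortion function. This is due to Chi and to Dembo and Kontoyiannis; see [9, Proposition 2.5]. Typical patterns are therefore eventually $\kappa$-rare whenever $\kappa<\mathcal R(\varepsilon)$. Some rarity is necessary: for the fair Bernoulli field and $\varepsilon=1/2$, we have $\mathbb P(\mathbf T=N)\ge1/2$.

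As in [9], let $\varphi(m)$ be the supremum of $|V|^{-1}|\mathbb P(J\mid J')-\mathbb P(J)|$ over finite sets $V,V'$ at distance at least $m$ and events $J\in\mathcal F_V$, $J'\in\mathcal F_{V'}$ with $\mathbb P(J')>0$.

**Definition 2.2.** We call $\mathbb P$ *polynomially mixing* if at least one of the following conditions holds.

**(M1)** There are $C<\infty$ and $s>d$ such that $\varphi(m)\le Cm^{-s}$ for all $m\ge1$.

**(M2)** There are $C,r,s>0$ such that, for all $L\ge1$, we have $\tau(L)\le CL^{-s}$ and
$$|\mathbb P(J\cap J')-\mathbb P(J)\mathbb P(J')|\le CL^r|x|^{-s}\qquad(x\ne0,\ J\in\mathcal F_{B_L},\ J'\in\mathcal F_{B_L+x}).$$

The mixing hypothesis of [9] implies (M1). In (M2), the exponent $s$ may be arbitrarily small, and $\Phi$ may have several Gibbs measures.

Unless otherwise indicated, constants depend only on $\mathbb P$, $\Phi$ and $\kappa$. The next two results need neither mixing nor ergodicity.

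**Proposition 2.3.** *For every $\kappa>0$, there are $\rho>0$ and $n_0$ with the following property. If $n\ge n_0$, $A$ is an $n$-pattern and $k\ge0$ is an integer with $\mathbb P(S\le k)\le e^{-\kappa N}$, then*
$$\mathbb P(S\le k-j)\le e^{-\rho j}\,\mathbb P(S\le k)\qquad\text{for all }j\ge0.$$

For $x\ne0$, the sites where the translated pattern prescribes something new form the set
$$D_x=\{y\in C_n+x:\ y\notin C_n\text{ or }A(y-x)\ne A(y)\}.$$
Put $D(A)=\min_{x\ne0}|D_x|$. Counting only the sites outside $C_n$ gives
$$|D_x|\ge\min(|x|,n+1)\,(n+1)^{d-1},\qquad (n+1)^{d-1}\le D(A)\le N.\tag{2.2}$$

**Theorem 2.4.** *For every $\kappa>0$, there are $C,c>0$ such that, for all $\kappa$-rare pairs and all $x\ne0$,*
$$\mathbb P(E_x\mid E)\le Ce^{-c|D_x|}.$$

Let $\prec$ be the lexicographic order, and define
$$G=E\setminus\bigcup_{x\in B_n,\ x\prec0}E_x,\qquad\Lambda=\mathbb P(G\mid E).$$
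Our main result is the following.

**Theorem 2.5.** *Let $\mathbb P$ be polynomially mixing and let $\kappa>0$. There are $C,c,K>0$ and $n_0$ such that the following holds for every $n\ge n_0$ and every $\kappa$-rare pair $(A,\varepsilon)$.*

*(a) We have $1-Ce^{-cD(A)}\le\Lambda\le1$ and, for all $t>0$,*
$$\Big|\mathbb P\Big(\mathbf T>\frac t{\Lambda p}\Big)-e^{-t}\Big|\le Ce^{-KN}.\tag{2.3}$$

*(b) Under* (M1), *the right-hand side of* (2.3) *may be replaced by $Ce^{-ct}e^{-KN}$.*

*(c) We have*
$$\sup_{t>0}|\mathbb P(p\mathbf T>t)-e^{-t}|\le Ce^{-cD(A)}\le Ce^{-cn^{d-1}},\tag{2.4}$$
*and, for every finite $V\subseteq\mathbb Z^d$,*
$$d_{\rm TV}\big(X_V,\operatorname{Poisson}(|V|p)\big)\le C(1+|V|p)\,e^{-cD(A)}.\tag{2.5}$$

Part (b) is the estimate of [9, Theorem 2.6], with the same form of error and without goodness. The finitely many $n<n_0$ are immaterial: for them, finite energy gives $\mathbb P(\mathbf T>t)\le Ce^{-ct}$, so that estimate holds with parameter $1$ and other constants.

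The theorem also says more about the patterns treated in [9]. If $A$ is $(\varepsilon,\alpha)$-good, then $E\cap E_x=\varnothing$ for $0<|x|\le\alpha n$. Theorem 2.4 and (2.2) give $1-\Lambda\le Ce^{-cN}$, with constants depending on $\alpha$. By (4.13) below, one may then take $\Lambda_n=1$ in [9] without losing the form of the error term.

The order $n^{d-1}$ in (2.4) is optimal. Let $A$ be constant and $x=(-1,0,\dots,0)$. If $E$ occurs and all spins in $(C_n+x)\setminus C_n$ equal the letter of $A$, then $E_x$ occurs. Hence $1-\Lambda\ge\delta^{(n+1)^{d-1}}$, and (2.3) yields
$$\mathbb P(p\mathbf T>1)-e^{-1}\ge e^{-1}\delta^{(n+1)^{d-1}}-Ce^{-KN}.$$

**Corollary 2.6.** *Parts (a) and (c) of Theorem 2.5 hold for the plus and minus states of the nearest-neighbor ferromagnetic Ising model on $\mathbb Z^d$, for every $d\ge2$, every inverse temperature $\beta\in(0,\infty)$ and every constant external field.*

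Under (M2) alone, we do not claim the factor $e^{-ct}$. For Markov fields, the next theorem identifies exactly what must replace mixing.

**Theorem 2.7.** *Let $\Phi$ have finite range, let $\mathbb P$ be any stationary Gibbs measure for $\Phi$, and let $\kappa>0$. Put $H_V=\sum_{x\in V}\mathbb P(E_x\mid\mathcal F_{(C_n+x)^c})$. There are $C,c>0$ such that, for all $\kappa$-rare pairs and all finite $V$,*
$$|\mathbb P(X_V=0)-\mathbb E\,e^{-H_V}|\le C|V|p\,e^{-cD(A)}.$$
*Along any sequence of such pairs and sets with $n\to\infty$ and $|V|p\to t\in(0,\infty)$, we have $\mathbb P(X_V=0)\to e^{-t}$ if and only if $H_V\to t$ in probability.*

## 3. Fluctuations of waiting-times and best matches

The approximate waiting-time is $\mathbf W_n^\varepsilon(\omega,\sigma)=\mathbf T_{[\omega_{C_n}]^\varepsilon}(\sigma)$. Write $p_n(\omega)=\mathbb P([\omega_{C_n}]^\varepsilon)$.

**Proposition 3.1.** *Let $\mathbb P$ be polynomially mixing, and let $\omega,\varepsilon$ satisfy $\limsup_nN^{-1}\log p_n(\omega)<0$. Then $p_n(\omega)\mathbf W_n^\varepsilon(\omega,\cdot)$ converges in law to a standard exponential variable. For every $\gamma>1$, $\mathbb P$-almost surely for all large $n$,*
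$$-\gamma\log n\le\log\big(p_n(\omega)\mathbf W_n^\varepsilon\big)\le\log\log n^\gamma.$$

By (2.1), this applies to $\mathbb Q$-almost every $\omega$ whenever $\mathbb Q$ is stationary and ergodic and $\mathcal R(\varepsilon)>0$. The strong approximation in [9] requires $\mathbb Q$ to be Gibbsian and $\varepsilon$ to be small. The one in [10] allows ergodic $\mathbb Q$ but assumes nonuniform $\varphi$-mixing.

**Proposition 3.2.** *Assume* (M1) *and let $q>-1$. Then $\mathbb E(p\mathbf T)^q\to\Gamma(1+q)$ as $n\to\infty$, uniformly over $\kappa$-rare pairs. Consequently, for $\varepsilon<\varepsilon_c$ and any probability measure $\mathbb Q$,*
$$\iint(\mathbf W_n^\varepsilon)^q\,d\mathbb Q\,d\mathbb P=\big(\Gamma(1+q)+o(1)\big)\int p_n^{-q}\,d\mathbb Q.$$

For these $q$, Theorem 3.3 of [9] gives the comparison up to bounded factors, after conditioning $\mathbb Q$ on good patterns.

Finally, the smallest number of mismatches in an exponentially large window has bounded fluctuations.

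**Proposition 3.3.** *Let $\mathbb P$ be polynomially mixing and let $\kappa>0$. For an $n$-pattern $A$ and a finite set $V$ with $|V|\ge e^{\kappa N}$, let $k_*$ be the least integer $k$ with $|V|\,\mathbb P(S\le k)\ge1$. There are $C,c>0$, independent of $n$, $A$ and $V$, such that for all integers $j\ge0$,*
$$\mathbb P\Big(\Big|\min_{x\in V}S_x-k_*\Big|>j\Big)\le Ce^{-cj}+Ce^{-cn^{d-1}}.$$

## 4. Proofs

We write $F(k)=\mathbb P(S\le k)$ for real $k$. The phrase "for large $n$" is always uniform in the pattern and in the threshold.

### 4.1. Preliminary estimates

Let $V\subseteq C_n$ be a rectangular box. The interaction terms meeting both $V$ and $V^c$ have total norm at most $\sum_{y\in V}\tau(\operatorname{dist}(y,V^c))\le b_n/4$, where
$$b_n=8d(n+1)^{d-1}\sum_{j=1}^{n+1}\tau(j)=o(N).$$
Changing the boundary condition therefore changes $\mathbb P_V^\xi$ by a factor at most $e^{b_n}$. Integrating over one of the two boundary conditions, we get
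$$e^{-b_n}\mathbb P(J)\le\mathbb P_V^\xi(J)\le e^{b_n}\mathbb P(J)\qquad(J\in\mathcal F_V,\ \xi\in\Omega).\tag{4.1}$$

Call a finite set $U$ *$L$-sparse* if its points are at mutual distance at least $L$, and write $u=|U|$. For $y\in U$, define a probability on $\mathcal A$ by
$$\nu_y^\xi(\sigma_y)\propto\exp\Big(-\sum_{\Gamma\cap U=\{y\}}\Phi_\Gamma(\sigma_y\xi_{\{y\}^c})\Big).$$
It depends only on $\xi_{U^c}$, and its weights lie in $[\delta,1-\delta]$. Let $\nu^\xi=\bigotimes_{y\in U}\nu_y^\xi$. The omitted terms contain two points of $U$ and so have diameter at least $L$. Hence
$$e^{-2\tau(L)u}\nu^\xi\le\mathbb P_U^\xi\le e^{2\tau(L)u}\nu^\xi,\qquad\mathbb P_{\{y\}}^\xi\le e^{2\tau(L)}\nu_y^\xi.\tag{4.2}$$

For an $L$-sparse set $U\subseteq C_n$, put
$$Z(\sigma)=\sum_{y\in U}1\{\sigma_y=A(y)\},\qquad\mu(\sigma)=\sum_{y\in U}\nu_y^\sigma(A(y)).$$
The next lemma says that if the spins in $U$ are not already biased toward the pattern, then $au$ mismatches can be removed at an exponential cost which is essentially quadratic in $a$.

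**Lemma 4.1.** *Let $0<a\le\delta/3$ and $u\ge a^{-2}$. For every real $k$,*
$$\mathbb P(S\le k,\ Z\le\mu+au)\le4\exp\Big[\Big(\frac{18a^2}\delta+2\tau(L)\Big)u\Big]F(k-au).$$

*Proof.* Fix $\xi$. Under $\nu^\xi$, the variable $Z$ is a sum of independent Bernoulli variables with parameters $\pi_y\in[\delta,1-\delta]$, and its mean is $\mu$. If each $\pi_y$ is replaced by $\pi_y+3a$, Chebyshev's inequality gives the event $\{Z\ge\mu+2au\}$ probability at least $1/2$. The density of the new Bernoulli law with respect to the old one has second moment
$$\prod_{y\in U}\Big(1+\frac{9a^2}{\pi_y(1-\pi_y)}\Big)\le e^{18a^2u/\delta}.$$
The Cauchy–Schwarz inequality and (4.2) now give
$$\mathbb P_U^\xi(Z\ge\mu+2au)\ge\tfrac14e^{-18a^2u/\delta-2\tau(L)u}.\tag{4.3}$$

Both $S+Z$ and $\mu$ are $\mathcal F_{U^c}$-measurable. Hence so is the event $J=\{S+Z-\mu-au\le k\}$, which contains the event to be estimated. On $J\cap\{Z\ge\mu+2au\}$ we have $S\le k-au$. Integrating (4.3) over $J$ proves the lemma. $\square$

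We also need a coarse form of Proposition 2.3.

**Lemma 4.2.** *Fix $\kappa>0$ and $\theta\in(0,1]$. For large $n$, the inequality $F(k)\le e^{-\kappa N}$ implies*
$$F(k-\theta N)\le e^{-\kappa\theta N/4}F(k).$$

*Proof.* We may assume $k\ge\theta N$. Let $m=\lceil2/\theta\rceil\le3/\theta$. For large $n$, we can cut $C_n$ into $m$ rectangular slabs of at most $\theta N$ sites each. Let $S^i$ count the mismatches in the $i$th slab. By the pigeonhole principle, there are integers $k_i\ge0$ with $\sum_ik_i\le k-\theta N$ and
$$w:=\mathbb P(S^i=k_i\text{ for all }i)\ge(N+1)^{-m}F(k-\theta N).$$
Repeated use of (4.1) gives $\prod_i\mathbb P(S^i=k_i)\le e^{mb_n}w\le e^{mb_n-\kappa N}$. Thus some $i$ satisfies $\mathbb P(S^i=k_i)\le e^{b_n-\kappa N/m}$.

The conditions $S^j=k_j$ for $j\ne i$ already imply $S\le k$. Applying (4.1) to the $i$th slab, we obtain $w\le e^{2b_n-\kappa N/m}F(k)$. Therefore
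$$F(k-\theta N)\le(N+1)^me^{2b_n-\kappa\theta N/3}F(k),$$
and the lemma follows from $b_n=o(N)$. $\square$

### 4.2. Proof of Proposition 2.3

Take $a=\min(\delta/3,\kappa\delta/288)$. Then choose an integer $L$ such that
$$2\tau(L)\le\kappa a/16,\qquad e^{2\tau(L)}-1\le a/4.$$
Let $U=C_n\cap L\mathbb Z^d$ and $\theta=aL^{-d}$. For large $n$, we have $u\ge a^{-2}$ and $\frac34au\le\theta N\le au$. Lemmas 4.1 and 4.2 give
$$\mathbb P(Z\le\mu+au\mid S\le k)\le4e^{\kappa au/8}e^{-3\kappa au/16}=4e^{-\kappa au/16}.\tag{4.4}$$

We now turn this bias into a lower bound on $\mathbb P(S=k)$. Let
$$Y_y=1\{\sigma_y=A(y)\}-\mathbb P_{\{y\}}^\sigma(A(y)),\qquad Y=\sum_{y\in U}Y_y.$$
By (4.2) and the choice of $L$,
$$Y\ge Z-\mu-au/4.\tag{4.5}$$
Since also $Y\ge-u$, it follows from (4.4) and (4.5) that, for large $n$,
$$\mathbb E[Y\,1\{S\le k\}]\ge\tfrac12au\,F(k).\tag{4.6}$$

Let $S^{(y)}$ be the number of mismatches in $C_n\setminus\{y\}$. Because $k$ is an integer,
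$$1\{S\le k\}=1\{S^{(y)}\le k-1\}+1\{S^{(y)}=k,\ \sigma_y=A(y)\}.$$
The first indicator does not depend on $\sigma_y$, and $Y_y$ has conditional mean zero given the other spins. The second indicator is at most $1\{S=k\}$, and $Y_y\le1$. Hence
$$\mathbb E[Y_y\,1\{S\le k\}]\le\mathbb P(S=k).\tag{4.7}$$

Summing over $y\in U$ and comparing with (4.6), we find $\mathbb P(S=k)\ge\frac a2F(k)$. Thus $F(k-1)\le e^{-a/2}F(k)$. The hypothesis is inherited by smaller values of $k$, so this inequality can be iterated. Since $F(k-j)=F(k-\lceil j\rceil)$, the proposition holds with $\rho=a/2$. $\square$

### 4.3. Proof of Theorem 2.4

Since $|D_x|\le N$, it suffices to treat large $n$. Let $k=\lfloor\varepsilon N\rfloor$, and let $\rho$ be as in Proposition 2.3. This time take $a=\min(\delta/3,\rho\delta/72)$ and an integer $L$ such that
$$2\tau(L)\le\rho a/4,\qquad4\tau(L)\le a^2.$$
Some residue class modulo $L\mathbb Z^d$ meets $D_x$ in a set $U$ with $u\ge L^{-d}|D_x|$. By (2.2), $u\ge a^{-2}$ for large $n$. Define $Z$ and $\mu$ for the translated pattern:
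$$Z=\sum_{y\in U}1\{\sigma_y=A(y-x)\},\qquad\mu=\sum_{y\in U}\nu_y^\sigma(A(y-x)).$$

By stationarity, Lemma 4.1 applies to $S_x$. Together with Proposition 2.3, it gives
$$\mathbb P(E_x,\ Z\le\mu+au)\le4e^{\rho au/2}F(k-au)\le4e^{-\rho au/2}p.\tag{4.8}$$

Next, fix the spins $\xi$ outside $U$. At each $y\in U$, order the alphabet totally so that $A(y-x)$ is the largest letter and, if $y\in C_n$, $A(y)$ is the smallest. This is possible because $y\in D_x$. For the product order, $Z$ is nondecreasing and $1_E$ is nonincreasing. The inequalities of Harris and Hoeffding for the product measure $\nu^\xi$ give
$$\nu^\xi(E,\ Z>\mu+au)\le\nu^\xi(E)\,\nu^\xi(Z>\mu+au)\le e^{-2a^2u}\nu^\xi(E).$$
Using (4.2) on both sides and integrating over $\xi$, we get
$$\mathbb P(E,\ Z>\mu+au)\le e^{(4\tau(L)-2a^2)u}p\le e^{-a^2u}p.\tag{4.9}$$

The events in (4.8) and (4.9) cover $E\cap E_x$. As $u\ge L^{-d}|D_x|$, the theorem follows. $\square$

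### 4.4. Proof of Theorem 2.5

Theorem 2.4 gives $1-\Lambda\le C|B_n|e^{-cD(A)}$. By (2.2) and $d\ge2$, the factor $|B_n|$ is absorbed by changing $C$ and $c$. This proves the bound on $\Lambda$, and we may assume $\Lambda\ge1/2$.

Put $g=\mathbb P(G)=\Lambda p$ and $\bar p=e^{b_n}p$. The symbol $\lesssim$ denotes an inequality up to a factor $e^{o(N)}$, uniform in $(A,\varepsilon)$ and in the set $V$ below. Since $p\le e^{-\kappa N}$, a quantity which is $\lesssim p^\eta$ for a fixed $\eta>0$ is exponentially small in $N$.

*Step 1: a Poisson bound without mixing.* Let $G_x\subseteq E_x$ be the translate of $G$, and let $I_x=1_{G_x}$. Note that $G_x\in\mathcal F_{B_{2n}+x}$. If $0<|x-y|\le n$, then $G_x\cap G_y=\varnothing$ by construction. If $|x-y|>n$, the cubes $C_n+x$ and $C_n+y$ are disjoint, and (4.1) applies to $E_x\cap E_y$. Hence $\mathbb E[I_xI_y]\le p\bar p$ whenever $x\ne y$.

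Fix a finite nonempty $V$ and an integer $R\ge2n$. Set
$$h_x(\sigma)=\mathbb P_{B_R+x}^\sigma(G_x),\qquad W=\sum_{x\in V}I_x,\qquad H=\sum_{x\in V}h_x,\qquad\lambda=|V|g=\mathbb EH.$$
By (4.1) and the consistency of the Gibbs kernels, $0\le h_x\le\bar p$ everywhere.

We use the following fact [6, Lemma 1.1.1]. For each set $\mathcal J$ of nonnegative integers, the equation
$$\lambda f(j+1)-jf(j)=1_{\mathcal J}(j)-\operatorname{Poisson}(\lambda)(\mathcal J),\qquad j\ge0,$$
has a solution with $|f(j)|\le1$ and $|f(j+1)-f(j)|\le1$ for all $j\ge1$.

Let $W^x=\sum_{y\in V,\,|y-x|>2R}I_y$. It depends only on spins outside $B_R+x$, so
$$\mathbb E[I_xf(W^x+1)]=\mathbb E[h_xf(W^x+1)].$$
The left side differs from $\mathbb E[I_xf(W)]$ by at most $\sum_{0<|y-x|\le2R}\mathbb E[I_xI_y]$. The right side differs from $\mathbb E[h_xf(W+1)]$ by at most $\sum_{|y-x|\le2R}\mathbb E[h_xI_y]$. Each of these sums is at most $|B_{2R}|p\bar p$. Summing over $x$ and then replacing $H$ by $\lambda$, we obtain
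$$d_{\rm TV}(W,\operatorname{Poisson}(\lambda))\le2|V||B_{2R}|p\bar p+\mathbb E|H-\lambda|.\tag{4.10}$$

*Step 2: concentration of $H$.* We claim that, for some $\eta>0$,
$$d_{\rm TV}(W,\operatorname{Poisson}(\lambda))\lesssim(1+|V|p)\,p^\eta.\tag{4.11}$$

Under (M1), choose $\vartheta\in(1/s,1/d)$ and $R=\lceil p^{-\vartheta}\rceil$. Then $R\ge4n$ for large $n$. The definition of $\varphi$ and martingale convergence give $|h_x-g|\le|B_{2n}|\varphi(R-2n)$ almost surely. The right-hand side of (4.10) is therefore
$$\lesssim|V|p\,\big(p^{1-\vartheta d}+p^{\vartheta s-1}\big),$$
which proves (4.11).

Under (M2), take $R=2n$. The first term in (4.10) is then $\lesssim|V|p^2$. For the second, we apply mixing to the functions $h_x/\bar p$, whose means are at least $e^{-o(N)}$, rather than to the rare events themselves. This is why any power of decay suffices.

Put $m=p^{-1/(2d)}$ and $L=\lceil m^{s/(2r)}\rceil$, so that $L\ge4n$ for large $n$. Define $\tilde h_x$ by evaluating $h_x$ after setting all spins outside $B_L+x$ equal to a fixed letter. This changes the Hamiltonian in $B_{2n}+x$ by at most $2|B_{2n}|\tau(L-2n)$. Both $h_x$ and $\tilde h_x$ take values in $[0,\bar p]$, so
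$$|h_x-\tilde h_x|\le4|B_{2n}|\tau(L-2n)\,\bar p\lesssim pL^{-s}.$$
Writing $\tilde h_x=\int_0^{\bar p}1\{\tilde h_x>z\}\,dz$, we deduce from (M2) that
$$|\operatorname{Cov}(\tilde h_x,\tilde h_y)|\le C\bar p^2L^r|x-y|^{-s}\qquad(x\ne y).$$
We use this bound for $|x-y|>m$, and the bound $\bar p^2$ otherwise. Then $\tilde H=\sum_{x\in V}\tilde h_x$ satisfies
$$\operatorname{Var}\tilde H\lesssim|V|p^2\big(m^d+|V|L^rm^{-s}\big)\lesssim|V|p\cdot p^{1/2}+(|V|p)^2m^{-s/2}.$$
Finally,
$$\mathbb E|H-\lambda|\le2|V|\,\|h_0-\tilde h_0\|_\infty+(\operatorname{Var}\tilde H)^{1/2}.$$
Since $L^{-1}$ and $m^{-1}$ are bounded by positive powers of $p$, (4.11) follows.

*Step 3: proof of (2.3).* Let $v=t/g$. Let $V$ be the set of $x$ such that $C_n+x$ lies in the largest cube $C_k$ of volume at most $v$. Thus $V$ is a possibly empty cube with $(\lfloor v^{1/d}\rfloor-n)_+$ sites per side, and
$$\{\mathbf T>v\}=\{X_V=0\},\qquad0\le v-|V|\le d(n+1)v^{1-1/d}.$$
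We always have $W\le X_V$. If $X_V>0$ and $W=0$, then the lexicographically first $x\in V$ for which $E_x$ occurs lies within distance $n$ of $V^c$. There are at most $2dn\,v^{1-1/d}$ such sites. Consequently,
$$|\mathbb P(\mathbf T>v)-e^{-t}|\le|\mathbb P(W=0)-e^{-\lambda}|+3d(n+1)\,p\,v^{1-1/d}.$$

If $t\le N$, then $|V|p\le vp\le2N$. The first term is then $\lesssim p^\eta$ by (4.11), and the second is $\lesssim p^{1/d}$. If $t>N$, both $\mathbb P(\mathbf T>t/g)$ and $e^{-t}$ are at most their values at $t=N$, which are exponentially small in $N$. This proves (a).

*Step 4: proof of (b).* Let $w=\lceil(2/g)^{1/d}\rceil$. By (a), for large $n$, the probability that $C_{w-1}$ contains no match is at most $1/4$. By (M1), we also have $w^d\varphi(w)\le1/4$ for large $n$.

The translates of $C_{w-1}$ by $2w\mathbb Z^d$ are at mutual distance at least $w$. Given the spins in finitely many of them, another one therefore contains no match with conditional probability at most $1/2$. The largest cube $C_k$ of volume at most $t/g$ contains at least $\lfloor(t/2)^{1/d}/4\rfloor^d$ of these translates. Hence, for some $c\in(0,1]$,
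$$\mathbb P(\mathbf T>t/g)\le2e^{-ct}\qquad(t>0).\tag{4.12}$$
The left side of (2.3) is thus bounded both by $Ce^{-KN}$ and by $2e^{-ct}$. Taking the geometric mean of these bounds gives (b).

*Step 5: proof of (c).* Apply (2.3) with $\Lambda t$ in place of $t$, and use
$$0\le e^{-\Lambda t}-e^{-t}\le(1-\Lambda)\,te^{-t/2}.\tag{4.13}$$
Since $D(A)\le N$, this gives (2.4).

For an arbitrary finite $V$, we have $\mathbb P(X_V\ne W)\le|V|p(1-\Lambda)$. The same quantity bounds the total variation distance between the Poisson laws of means $|V|g$ and $|V|p$. Together with (4.11), this proves (2.5). $\square$

### 4.5. Proof of Corollary 2.6

By spin-flip symmetry, it suffices to check (M2) for the plus state. We use the following known bounds on $\operatorname{Cov}(\sigma_0,\sigma_x)$.

- Except at the critical point (zero field and $\beta=\beta_c$), it decays exponentially in every dimension. See [13, Theorem 1.1] and the earlier cases collected after that theorem.
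- At the critical point, it is $O(|x|^{-1/4})$ for $d=2$ [15]. For $d\ge3$ it is $O(|x|^{2-d})$, by the infrared bound and the uniqueness of the critical state [2, 12].

In all cases, $\operatorname{Cov}(\sigma_0,\sigma_x)\le C|x|^{-1/4}$ for $x\ne0$.

A standard argument passes from spins to events. Let $J\in\mathcal F_{B_L}$ and $J'\in\mathcal F_{B_L+x}$, and let $M,M'$ be the sums of the spins in these two boxes. The functions $M\pm1_J$ and $M'\pm1_{J'}$ are nondecreasing, so the FKG inequality gives four nonnegative covariances. Adding them in pairs, we get
$$|\operatorname{Cov}(1_J,1_{J'})|\le\operatorname{Cov}(M,M')\le CL^{2d}|x|^{-1/4}\qquad(|x|\ge4L).$$
For $0<|x|<4L$, the resulting bound is trivial. The interaction has finite range, so (M2) holds. $\square$

### 4.6. Proof of Theorem 2.7

Suppose that $\Phi_\Gamma=0$ when $\operatorname{diam}\Gamma>\ell$. In this proof, set $I_x=1_{E_x}$ and $h_x(\sigma)=\mathbb P_{C_n+x}^\sigma(E_x)\le\bar p$. Consider
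$$\Psi(z)=\mathbb E\big[z^{X_V}e^{-zH_V}\big],\qquad0\le z\le1.$$
Then $\Psi(0)=\mathbb P(X_V=0)$ and $\Psi(1)=\mathbb Ee^{-H_V}$. Moreover,
$$\Psi'(z)=\sum_{x\in V}\mathbb E\big[(I_xz^{X_V-I_x}-h_xz^{X_V})e^{-zH_V}\big].$$

Let $X^x$ and $H^x$ be the parts of $X_V$ and $H_V$ coming from sites $y$ with $|y-x|>n+\ell$. They do not depend on the spins in $C_n+x$, so
$$\mathbb E\big[(I_x-h_x)z^{X^x}e^{-zH^x}\big]=0.$$
Subtract this from the term indexed by $x$, and use $1-z^ie^{-zv}\le i+v$ for integers $i\ge0$ and reals $v\ge0$. Each of $\mathbb E[I_xh_y]$, $\mathbb E[h_xI_y]$ and $\mathbb E[h_xh_y]$ is at most $p\bar p$. Therefore
$$|\Psi'(z)|\le|V|\Big(\sum_{0<|y|\le n+\ell}\mathbb P(E\cap E_y)+3|B_{n+\ell}|p\bar p\Big)\le C|V|p\,e^{-cD(A)},$$
by Theorem 2.4 and (2.2). Integrating in $z$ gives the first assertion.

If $\mathbb EH_V=|V|p\to t$, it follows that
$$\mathbb P(X_V=0)-e^{-t}=\mathbb E\,\psi(H_V)+o(1),\qquad\psi(v)=e^{-v}-e^{-t}+e^{-t}(v-t).$$
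The function $\psi$ is nonnegative, and bounded away from zero outside each neighborhood of $t$. So convergence of the left side to zero forces $H_V\to t$ in probability. The converse follows from the first assertion and bounded convergence. $\square$

### 4.7. Proofs of Propositions 3.1 and 3.2

Under the hypothesis of Proposition 3.1, the pairs $(\omega_{C_n},\varepsilon)$ are eventually $\kappa$-rare for some $\kappa>0$. Convergence in law follows from (2.4). The same estimate bounds the probability of each of the events
$$\{p_n\mathbf W_n^\varepsilon\le n^{-\gamma}\},\qquad\{p_n\mathbf W_n^\varepsilon>\gamma\log n\}$$
by $n^{-\gamma}+Ce^{-cn^{d-1}}$. This is summable, and the Borel–Cantelli lemma applies.

For Proposition 3.2, a union bound gives $\mathbb P(p\mathbf T\le t)\le t$, and (4.12) gives $\mathbb P(p\mathbf T>t)\le2e^{-ct/2}$. For $q>-1$, the variables $(p\mathbf T)^q$ are therefore uniformly integrable over all $\kappa$-rare pairs with $n\ge n_0$. By (2.4), their means tend to $\Gamma(1+q)$ along every sequence of such pairs with $n\to\infty$. This is the claimed uniform convergence. Multiplying by $p_n(\omega)^{-q}$ and integrating over $\omega$ gives the last formula. $\square$

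### 4.8. Proof of Proposition 3.3

We may assume that $n$ is large and that $\kappa\le\delta$, so that $F(0)\le(1-\delta)^N\le e^{-\kappa N}$. Let $\rho$ be the constant of Proposition 2.3 for $\kappa/2$. Since $F(k_*-1)<1/|V|\le e^{-\kappa N}$,
$$\mathbb P\Big(\min_{x\in V}S_x<k_*-j\Big)\le|V|F(k_*-1-j)\le e^{-\rho j}.$$

For the other tail, let $k'$ be the largest integer with $F(k')\le e^{-\kappa N/2}$. Correcting one mismatch and using finite energy gives $\mathbb P(S=k'+1)\le(N/\delta)\mathbb P(S=k')$. Hence $F(k')\ge\delta e^{-\kappa N/2}/(2N)$, and $|V|F(k')\ge N$ for large $n$.

Put $k=\min(k_*+j,k')$. If $k=k_*+j$, Proposition 2.3 gives $|V|F(k)\ge e^{\rho j}$. In either case, we can choose $V'\subseteq V$ with
$$\min(e^{\rho j},N)\le|V'|F(k)\le N+1.$$
The pair $(A,k/N)$ is $\kappa/2$-rare. Applying (2.5) to it, we obtain
$$\mathbb P\Big(\min_{x\in V}S_x>k_*+j\Big)\le\mathbb P(X_{V'}=0)\le e^{-\min(e^{\rho j},N)}+C(N+2)e^{-cn^{d-1}}.$$
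The proposition follows after a change of constants. $\square$

## References

[1] Abadi, M., Chazottes, J.-R., Redig, F. and Verbitskiy, E. (2004). Exponential distribution for the occurrence of rare patterns in Gibbsian random fields. *Comm. Math. Phys.* **246** 269–294.

[2] Aizenman, M., Duminil-Copin, H. and Sidoravicius, V. (2015). Random currents and continuity of Ising model's spontaneous magnetization. *Comm. Math. Phys.* **334** 719–742.

[3] Arratia, R., Goldstein, L. and Gordon, L. (1989). Two moments suffice for Poisson approximations: the Chen–Stein method. *Ann. Probab.* **17** 9–25.

[4] Arratia, R., Gordon, L. and Waterman, M. S. (1990). The Erdős–Rényi law in distribution, for coin tossing and sequence matching. *Ann. Statist.* **18** 539–570.

[5] Barbour, A. D. and Brown, T. C. (1992). Stein's method and point process approximation. *Stochastic Process. Appl.* **43** 9–31.

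[6] Barbour, A. D., Holst, L. and Janson, S. (1992). *Poisson Approximation*. Oxford Univ. Press.

[7] Chan, H. P. (2007). Maxima of moving sums in a Poisson random field. arXiv:0708.2764.

[8] Chazottes, J.-R. and Redig, F. (2005). Occurrence, repetition and matching of patterns in the low-temperature Ising model. *J. Stat. Phys.* **121** 579–605.

[9] Chazottes, J.-R., Redig, F. and Verbitskiy, E. (2006). On approximate pattern matching for a class of Gibbs random fields. *Ann. Appl. Probab.* **16** 670–684.

[10] Dembo, A. and Kontoyiannis, I. (2002). Source coding, large deviations, and approximate pattern matching. *IEEE Trans. Inform. Theory* **48** 1590–1615.

[11] Dobrushin, R. L. and Tirozzi, B. (1977). The central limit theorem and the problem of equivalence of ensembles. *Comm. Math. Phys.* **54** 173–192.

[12] Duminil-Copin, H. (2017). Lectures on the Ising and Potts models on the hypercubic lattice. arXiv:1707.00520.

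[13] Duminil-Copin, H., Goswami, S. and Raoufi, A. (2020). Exponential decay of truncated correlations for the Ising model in any dimension for all but the critical temperature. *Comm. Math. Phys.* **374** 891–921.

[14] van der Hofstad, R. and Kager, W. (2007). Pattern theorems, ratio limit theorems and Gumbel maximal clusters for random fields. arXiv:0705.4534.

[15] McCoy, B. M. and Wu, T. T. (1973). *The Two-Dimensional Ising Model*. Harvard Univ. Press.

[16] Wyner, A. J. (1999). More on recurrence and waiting times. *Ann. Appl. Probab.* **9** 780–796.
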